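# Non-parabolic surface multifractality at integer quantum Hall transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Babkin, Karcher, Burmistrov and Mirlin indicate that the generalized surface multifractal spectrum of the integer quantum Hall (IQH) transition is not parabolic. Numerical deviations from parabolicity at this transition have since been attributed to logarithmically slow finite-size corrections. Here we treat the question analytically, for the critical Chalker-Coddington strip with $m$ channels on each edge. We prove two inequalities, valid at finite width, that bound sums of Lyapunov exponents from above and below by transmission eigenvalues of short, wide samples. They imply that generalized surface parabolicity requires $m\le m_0=\frac{\pi}{2}\sqrt{\sigma_\perp\sigma_\parallel}$, and conventional surface parabolicity requires $m\le m_0^2$. Here $\sigma_\perp$ and $\sigma_\parallel$ are two versions of the critical conductivity, and an estimate from published data gives $m_0\approx0.9$. Ohm's law thus excludes a parabolic scaling limit at all but finitely many plateau transitions, whatever the rate of convergence. Under a box-crossing assumption, generalized parabolicity is excluded for every $m$ and also in the bulk.

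## I. Introduction

Wave functions at an Anderson transition are multifractal [1], and their exponents at a boundary differ from those in the bulk [2]. Correlations of several wave functions are described by pure-scaling observables $P_\lambda$ with exponents $x_\lambda$, where $\lambda=(q_1,q_2,\ldots)$ [3,4]. Conformal invariance combined with Abelian fusion leads to generalized parabolicity [4–6], which in symmetry class A means

$$x_\lambda=-b\sum_j q_j(q_j+1-2j).\tag{1}$$

For $n$ equal entries this gives $x_{(q^n)}=bqn(n-q)$. Conventional parabolicity is the case $n=1$.

Babkin, Karcher, Burmistrov and Mirlin [7] extended generalized multifractality to surfaces and related its exponents to the Lyapunov exponents of a strip. They found that Eq. (1) is strongly violated. At the spin quantum Hall transition this follows from a mapping to percolation [7,8]. At the IQH transition the evidence is numerical, as is the earlier evidence for the conventional spectrum [9]. Mu, Saberi and Zirnbauer [10] recently argued that corrections to scaling at this transition decay only as $1/\ln L$, and that bulk data are then compatible with an exact parabola. Simulations can hardly exclude corrections that slow.

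The purpose of this paper is to give an analytical argument that does not depend on the rate of convergence. We consider the transition between plateaus with $m-1$ and $m$ edge channels. The model of Ref. [7] has $m=1$. Extra edge channels are known to change the surface exponents at the spin quantum Hall transition [11].

We first prove two bounds on the Lyapunov spectrum, Eqs. (16) and (19), without any scaling assumption. The first limits the sum of the $m$ lowest exponents by a quantity independent of $m$. The second forces the higher exponents to grow at a rate set by the conductivity. Together they show that the strip exponents can converge to Eq. (1) only if

$$m\le m_0\equiv\frac{\pi}{2}\sqrt{\sigma_\perp\sigma_\parallel}.\tag{2}$$

The conductivities are defined in Eq. (20). Weyl symmetry extends the argument to the conventional spectrum.

To conclude that Eq. (2) fails at large $m$, we assume Ohm's law at criticality. To identify strip exponents with two-dimensional (2D) surface exponents, we assume invariance under the exponential map, as Ref. [7] does. Neither property is proved here. The case $m=1$ and the bulk need further input, specified in Secs. III C and III D.

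The method draws on several earlier ideas. Bounding Lyapunov exponents by subharmonicity is due to Herman [12]. Jensen's formula with an imaginary gauge field [13] was applied to transfer matrices by Molinari [14]. Asch, Bourget and Joye [15] computed the sum of all positive exponents of the Chalker-Coddington model. Here we need the lowest exponents, on the scale of the inverse width.

Section II contains the exact bounds and Sec. III their consequences at criticality. Section IV is a summary, and auxiliary estimates are proved in the appendices.

## II. Analytical framework

### A. Network model

We draw the Chalker-Coddington network [16] as $M$ horizontal lanes $v=1,\ldots,M$, with $M$ even. Odd lanes point right and even lanes point left. The link $(u,v)$ joins columns $u$ and $u+1$.

In column $u$, a node couples lanes $v$ and $v+1$ whenever $v\equiv u \pmod 2$. The amplitude is $1/\sqrt2$ for staying in the lane and $i/\sqrt2$ for turning into the other one. In even columns, lanes $1$ and $M$ continue straight.

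These two outer lanes carry $m$ channels each, and only the first channel enters the nodes. Their links carry Haar-distributed $\mathrm U(m)$ matrices, and all other links carry uniform phases. All link variables are independent. There are $N=M/2+m-1$ channels in each direction.

Let $T_1\ge\dots\ge T_N$ be the transmission eigenvalues of a segment of even length $L$. The one-column transfer matrices are bounded, so $-(2L)^{-1}\ln T_i$ converges to the Lyapunov exponent $\mathcal L_i$ almost surely and in mean. We write

$$\Gamma_n=\sum_{i=1}^n\mathcal L_i,\qquad X_n=\frac{2M}{\pi}\Gamma_n .\tag{3}$$

Below, $c$ and $C$ are positive constants independent of $L$ and of the disorder.

Two tools will be used repeatedly. The first is Jensen's formula for a polynomial $p$. The average of $\ln|p|$ over the unit circle is at least $\ln|p(0)|$, with equality if $p$ has no zeros in the open disk. It is also at least the logarithm of the modulus of the leading coefficient.

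The second concerns the evolution operator $U$ of a closed network, which is node scattering followed by multiplication by the link matrices. Divide the channels on all links into *filled* ones $F$, *free* ones $G$, and the remaining *empty* ones. With $\Pi_G$ the projector on $G$,

$$\begin{aligned}D[F,G]&\equiv\det(\Pi_G-U)\big|_{F\cup G}=\sum_{F\subset J\subset F\cup G}(-1)^{|J|}\det U_{JJ}\\&=(-1)^{|F|}\det(1-U_{GG})\,\det\!\big[U_{FF}+U_{FG}(1-U_{GG})^{-1}U_{GF}\big].\end{aligned}\tag{4}$$

The last matrix is the scattering matrix from $F$ to $F$ when the empty links absorb.

### B. Pure-scaling observables and critical exponents

Attach an ideal lead to the right end of the strip and close the left end by a chaotic cavity. Under the exponential map, the closed end corresponds to a boundary point of the half-plane.

Let $r$ be the reflection matrix at the left end, and let $A=V_1rV_2$, where the cavity is described by independent Haar matrices $V_{1,2}\in\mathrm U(N)$. The matrix of intensities of the scattering states in the cavity is

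$$\rho=(1-A^\dagger)^{-1}(1-A^\dagger A)(1-A)^{-1}.\tag{5}$$

Its leading $n\times n$ minor $P_{(1^n)}$ is a sum of squared moduli of Slater determinants. Following Refs. [3,5,7], we set $P_\lambda=\prod_nP_{(1^n)}^{\,q_n-q_{n+1}}$ and define

$$x_\lambda(M)=-\frac M\pi\limsup_{L\to\infty}\frac1L\ln\langle P_\lambda\rangle .\tag{6}$$

Invariance under the exponential map [7,17] identifies the surface exponent $x_\lambda^{(s)}$ with the limit of $x_\lambda(M)$ as $M\to\infty$.

Appendix B shows that the average over the cavity obeys

$$\Big|\langle\ln P_{(1^n)}\rangle_V-\sum_{i\le n}\ln T_i\Big|\le C.\tag{7}$$

Since $\ln\langle P^q\rangle\ge q\langle\ln P\rangle$, it follows that

$$x_{(q^n)}(M)\le qX_n\qquad\text{for all real }q.\tag{8}$$

The cavity average $\langle P_\lambda\rangle_V$ is Harish-Chandra's integral for a spherical function on $\mathrm U(N,N)/\mathrm U(N)\times\mathrm U(N)$. It is therefore invariant under permutations and sign changes of the numbers $q_j-j+\frac12$ [3,18].

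For both $\lambda=(n+1)$ and $\lambda=((-1)^n)$, the moduli of these numbers are $\frac32,\frac52,\ldots,N-\frac12$, together with one additional $n+\frac12$. Hence

$$x_{(n+1)}(M)=x_{((-1)^n)}(M)\le-X_n .\tag{9}$$

### C. Connection between Lyapunov exponents and transport across the strip

*a. A single slab.* Take lanes $1,\ldots,w+1$, with $w$ even, and close them into a ring of $L$ columns. If the two outer lanes are replaced by ideal leads, this slab is a cylinder of length $w$ and circumference $L$. In terms of its transmission eigenvalues $\tau_j$, define

$$R=\prod_j(1-\tau_j),\qquad \kappa_w=\liminf_{L\to\infty}\frac{-\langle\ln R\rangle}{L}.\tag{10}$$

Thus $R$ is the squared modulus of the determinant of either reflection matrix. It does not involve $m$.

Let $\tilde U$ be the unitary evolution operator of the slab when its outer lanes are reflecting, have one channel, and carry no phases. Let $U_0$ be its restriction to the inner links. We call the links with $u=0$ the *cut*, and denote by $Q_0$ the determinant of $1-U_0$ with the cut deleted. Appendix A shows that

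$$0<|Q_0|\le C\,|\det(1-U_0)|.\tag{11}$$

For a set $I$ of inner cut links, let $E_I$ be the determinant (4) of $\tilde U$ in which lane $1$ and $I$ are filled, and the inner links off the cut are free. Define $E'_I$ in the same way with lane $w+1$ filled instead of lane $1$.

Summing over $I$ makes the inner cut links free. Equation (4) then gives $|\sum_IE_I|^2=|\det(1-U_0)|^2R$. The sum has $2^{w-1}$ terms, so

$$\max_I|E_I|^2\ge c\,|Q_0|^2R.\tag{12}$$

The same holds for $E'_I$.

*b. Self-duality.* Assign to $I$ the half-integer current

$$j(I)=\tfrac12+\#\{\text{right-movers in }I\}-\#\{\text{left-movers in }I\}.$$

There are $w/2$ inner left-moving lanes and $w/2-1$ inner right-moving lanes. The complement therefore has $j(I^c)=-j(I)$. Jacobi's identity for a unitary matrix,

$$\det\tilde U_{JJ}=\det\tilde U\;\overline{\det\tilde U_{J^cJ^c}},$$

inserted in Eq. (4), gives $|E_I|=|E'_{I^c}|$.

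Next consider the map of links $\vartheta:(u,v)\mapsto(-u,w+2-v)$. Because $w$ is even, it sends nodes to nodes and preserves the parity of lanes. It transposes the matrix of node amplitudes, which leaves principal minors unchanged. It also preserves the cut and the distribution of the phases $\omega$, and it exchanges the outer lanes. Consequently

$$|E_I(\omega)|=|E_{\vartheta I^c}(\vartheta\omega)|,\qquad j(\vartheta I^c)=-j(I),\qquad R(\vartheta\omega)=R(\omega).$$

Among the sets $I$ that maximize $|E_I|$, let $\chi(\omega)$ be the fraction with $j(I)>0$. Then $\chi(\omega)+\chi(\vartheta\omega)=1$, so for any function $f$

$$\langle\chi f(R)\rangle=\tfrac12\langle f(R)\rangle.\tag{13}$$

The same construction applies to $E'_I$.

*c. Filled and empty walls.* We return to the full strip. Fix $n\ge m$, put $k=2(n-m)+1$, and choose an even $w\ge2$ with $kw<M$.

The lanes $1+aw$, $a=0,\ldots,k$, and all lanes beyond them will be called walls. Walls with even $a$ are of filled type, and all other walls are of empty type. Between the walls lie $k$ independent slabs, each bordered by one wall of each type.

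Fix the phases inside the slabs and suppose that $\chi_a>0$ for every slab $a$. In each slab choose a maximizing set $I_a$ with $j(I_a)\ge\frac12$. Here $E$ or $E'$ is used according to which side is filled, and we write $E^{(a)}$ in both cases.

Let $I$ be the union of the $I_a$ and the cut channels of the filled walls. Its excess of right-movers over left-movers is

$$m+\frac{k-1}2+\sum_a\Big(j(I_a)-\frac12\Big)\ge n .$$

Close the strip into a ring and let $G$ contain all channels off the cut. Equation (4) gives $D[I,G]=\pm Q\det S_{II}$. Here $Q=\det(1-U_{GG})$, and

$$S=\begin{pmatrix}t&r'\\ r&t'\end{pmatrix}$$

is the scattering matrix of the segment of length $L$, with right-movers listed first. Expand $\det S_{II}$ along its right-moving rows. Every term contains a minor with at least $n$ columns from $t$, and all columns have norm at most one. Therefore

$$|\det S_{II}|^2\le C\,T_1\cdots T_n.\tag{14}$$

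Now multiply the link matrices of the filled walls by $z_1$ and those of the empty walls by $z_2$. For $|z_1|=|z_2|=1$ this does not change the disorder distribution. We average the logarithms of $|D[I,G]|$ and $|Q|$ over these two phases.

In $D[I,G]$, set $z_2=0$ and take the coefficient of the highest power of $z_1$. By Eq. (4), this is the determinant in which the walls are entirely filled or entirely empty, according to their type.

This determinant factorizes. On a filled wall the term $\Pi_G$ is absent, so the row of a link involves only the node where it starts, and its column only the node where it ends. The unitary link matrices of the walls can be pulled out of the rows. After permuting rows and columns, what remains is one square block per slab, plus entries of unit modulus for channels that pass a column without meeting a node. Jensen's formula, applied to $z_2$ and then to $z_1$, gives

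$$\langle\ln|D[I,G]|\rangle_{z}\ge\sum_a\ln|E^{(a)}_{I_a}|.$$

For the denominator, $Q(0,0)=\prod_aQ_0^{(a)}\neq0$. Moreover, $Q(\zeta z_1,\zeta z_2)\ne0$ for $|\zeta|<1$. Indeed, $U_{GG}$ is a contraction, so an eigenvector with eigenvalue one would have to vanish on the damped walls. It would then persist at $\zeta=0$, which is impossible. Jensen's formula in $\zeta$ yields

$$\langle\ln|Q|\rangle_z=\sum_a\ln|Q_0^{(a)}|.$$

Combining these two averages with Eqs. (12) and (14), we find that whenever all $\chi_a>0$,

$$\langle\ln(T_1\cdots T_n)\rangle_{\rm walls}\ge\sum_{a=1}^k\ln R_a-C.\tag{15}$$

*d. Upper bounds.* Multiply Eq. (15) by $L^{-1}\prod_a\chi_a$ and average over the slabs. By convergence in mean, the left side tends to $-2^{-k}\,2\Gamma_n$. By independence and Eq. (13), the right side equals $2^{-k}(k\langle\ln R\rangle-C)/L$. This proves the first bound:

$$\boxed{\;2\sum_{i=1}^n\mathcal L_i\le k\,\kappa_w,\qquad k=2(n-m)+1,\quad kw<M.\;}\tag{16}$$

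In particular, $2\Gamma_m\le\kappa_{M-2}$ for any number of edge channels.

Alternatively, multiply Eq. (15) by $q>0$ and exponentiate before averaging over the slabs. Convexity of the exponential and Eqs. (7) and (13) give

$$\langle P_{(q^n)}\rangle\ge c\,\langle R^q\rangle^k.\tag{17}$$

Both results also hold for a strip with periodic boundary conditions, with $k=2n$. In that case the $n$ walls with odd $a$ are filled and the others are empty. The rest of the proof is the same.

### D. Connection between Lyapunov exponents and transport along the strip

For a slice of the strip of even length $\ell$, and for $y>0$, define

$$S^{(y)}=\begin{pmatrix}e^{y}t&r'\\ r&e^{-y}t'\end{pmatrix},\qquad \Phi_y=\sum_{j=1}^N\operatorname{arsinh}\big(\sqrt{T_j}\,\sinh y\big).\tag{18}$$

The polar decomposition reduces $S^{(y)}$ to $2\times2$ blocks. Each has determinant of unit modulus and squared Hilbert-Schmidt norm $2+4T_j\sinh^2y$. Thus $\Phi_y=\sum\ln^+s_j$, where $s_j$ are the singular values of $S^{(y)}$ and $\ln^+=\max(\ln,0)$.

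Join $p$ such slices into a ring of length $L=p\ell$, and insert an independent Haar matrix $W\in\mathrm U(2N)$ at the cut. The resulting operator $B$ acts on the channels between slices. It is a unitary matrix times the direct sum of the $p$ matrices $S^{(y)}$.

Let $B'$ be $B$ with the cut deleted. Eliminating the channels off the cut gives

$$\det(1-B)=\det(1-B')\,\det\big(1-WS_L^{(py)}\big),$$

where $S_L$ is the scattering matrix of the whole segment. The twist is $py$ because every path that crosses the segment collects $e^{\pm py}$, while a reflected path collects no factor.

The distribution of $B$ is invariant under multiplication by a phase. This leads to three estimates:

1. The phase average of $\ln|\det(1-B)|$ is $\sum\ln^+|\beta|$, summed over the eigenvalues $\beta$ of $B$. By Weyl's inequality [19], this is at most the same sum over singular values. Its mean is therefore at most $p\langle\Phi_y\rangle_\ell$, where the subscript gives the length of the sample.
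2. Jensen's formula gives $\langle\ln|\det(1-B')|\rangle\ge0$.
3. By Appendix B, the mean of $\ln|\det(1-WS_L^{(py)})|$ is at least $\langle\Phi_{py}\rangle_L-C$.

Hence $\langle\Phi_{py}\rangle_L\le p\langle\Phi_y\rangle_\ell+C$. Put $h=y/\ell$, divide by $L$, and let $p\to\infty$. Each term of $\Phi_{hL}/L$ lies in $[0,h]$ and tends to $\max(h-\mathcal L_j,0)$. This proves the second bound:

$$\boxed{\;\sum_{j=1}^N\max(h-\mathcal L_j,0)\le\frac1\ell\,\langle\Phi_{h\ell}\rangle_\ell\qquad\text{for all }h>0\text{ and even }\ell.\;}\tag{19}$$

## III. Results for the IQH transition

### A. Critical conductivities

The right sides of Eqs. (16) and (19) are linear statistics of transmission eigenvalues. Their values per unit aspect ratio define

$$\sigma_\perp=\frac4{\pi^2}\limsup_{w\to\infty}w\kappa_w,\qquad
\sigma_\parallel=\inf_{y>0}\,\limsup_{a\to\infty}\,\limsup_{M\to\infty}\frac{2\langle\Phi_y\rangle_{\ell=M/a}}{a\,y^2},\tag{20}$$

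with $\ell$ rounded to an even integer.

The normalization is chosen for the bimodal law [20], in which $T=\cosh^{-2}\xi$ and the $\xi>0$ have constant density $\sigma a$. We have

$$-\int_0^\infty\ln\tanh^2\xi\,d\xi=\frac{\pi^2}{4},\qquad \inf_y\frac{2}{y^2}\int_0^\infty\operatorname{arsinh}\frac{\sinh y}{\cosh\xi}\,d\xi=1.$$

For that law both quantities equal the conductivity $\sigma$ in units of $e^2/h$. The bimodal law is not assumed in any proof.

By *Ohm's law* we mean that $\sigma_\perp$ and $\sigma_\parallel$ are finite, and that $\sigma_\parallel$ does not depend on the distant lateral edges, that is, on $m$.

Taking the largest admissible $w$ in Eq. (16) gives

$$\limsup_{M\to\infty}X_n\le\frac\pi4\,\sigma_\perp\,(2n-2m+1)^2,\qquad n\ge m.\tag{21}$$

For a lower bound, fix $s>\sigma_\parallel$. There is a $y$ such that $\limsup_M\langle\Phi_y\rangle\le say^2/2$ for all large $a$. The left side of Eq. (19) is at least $nh-\Gamma_n$, so

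$$\liminf_{M\to\infty}X_n\ge\frac2\pi\Big(nya-\frac{sa^2y^2}2\Big).$$

Choosing $a=n/(sy)$ and finally letting $s\to\sigma_\parallel$, we obtain

$$\liminf_{n\to\infty}\,\liminf_{M\to\infty}\frac{X_n}{n^2}\ge\frac1{\pi\sigma_\parallel}.\tag{22}$$

### B. Violation of parabolicity

*a. Generalized spectrum.* Suppose that $x_\lambda(M)$ converges to Eq. (1) along some sequence of widths. Applying Eq. (8) with $q\to0$ from both sides shows that $X_n\to bn^2$. The same conclusion follows directly from the relation between Lyapunov exponents and surface exponents in Ref. [7].

Equation (21) at $n=m$ and Eq. (22) now require

$$\boxed{\;\frac1{\pi\sigma_\parallel}\le b\le\frac{\pi\sigma_\perp}{4m^2}.\;}\tag{23}$$

This proves Eq. (2). **Generalized surface parabolicity is impossible for $m>m_0$, for any coefficient $b$.**

*b. Conventional spectrum.* Suppose only that $x_{(q)}(M)\to bq(1-q)$ for all real $q$. Then $X_1\to b$ by Eq. (8). Since $X_1\le X_m/m$, Eq. (21) gives $b\le\pi\sigma_\perp/4m$.

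On the other hand, Eq. (9) gives

$$\limsup_{M\to\infty} X_n\le b\,n(n+1).\tag{24}$$

With Eq. (22), this again forces $b\ge1/\pi\sigma_\parallel$. **Conventional surface parabolicity is therefore impossible for $m>m_0^2$.**

Independently of parabolicity, the typical surface exponent $\alpha_0^{(s)}-2=\lim X_1$ is at most $\pi\sigma_\perp/4m$. It tends to zero at high plateaus, although the bulk is the same for all $m$.

### C. Comparison with published numerical data

The numbers in this subsection are estimates and play no role in the proofs. The computed critical conductivity is $\sigma=0.58\pm0.03$ [21]. Approximating the eigenvalue density by the bimodal law gives $m_0\approx0.9$. The value $\sigma=2/\pi$ proposed in Ref. [22] would give $m_0=1$.

With either value, both kinds of parabolicity are excluded for all $m\ge2$. For the generalized spectrum this remains true as long as $\sigma_\perp\sigma_\parallel<16/\pi^2$, which is more than four times the product estimated from Ref. [21].

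For $m=1$ and $\sigma=0.58$, Eq. (21) reads $2M\mathcal L_1\lesssim1.43$, and Eq. (22) reads $2M\Gamma_n/n^2\gtrsim1.72$ at large $n$. The data of Ref. [7] give

$$2M\Gamma_n/n^2=1.22,\ 1.55,\ 1.66,\ 1.71\qquad(n=1,2,3,4).$$

Parabolicity would make this sequence constant. The two bounds account for the direction and the approximate size of its drift. The margin is too small to decide the case $m=1$, because the bimodal law is not known to be exact at this critical point.

Equation (24) also gives a test of conventional parabolicity that needs only Lyapunov exponents: in the scaling limit, $\Gamma_n/\mathcal L_1\le n(n+1)$. The data of Ref. [7], obtained for $M\le160$, give $\Gamma_4/\mathcal L_1=22.4\pm0.2$, above the allowed value $20$.

### D. Arbitrary number of edge channels and the bulk

Equation (17) gives a second obstruction, which has no threshold in $m$. The cost of making a wide sample nearly insulating is measured by

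$$\mathcal I(\epsilon)=\limsup_{w\to\infty}\,\limsup_{L\to\infty}\Big(-\frac wL\ln\operatorname{Prob}\big[R\ge e^{-\epsilon L/w}\big]\Big).\tag{25}$$

We say that the *box-crossing property* holds if $\mathcal I(\epsilon)<\infty$ for every $\epsilon>0$. For classical critical percolation, where $R$ is zero or one, this is the Russo-Seymour-Welsh theorem [23]. For the IQH transition it is an assumption.

Restrict $\langle R^q\rangle$ in Eq. (17) to the event in Eq. (25), take the largest admissible $w$, and use $k\le2n$. For $q>0$ and $n\ge m$ this gives

$$\limsup_{M\to\infty}x_{(q^n)}(M)\le\frac{4n^2}\pi\big[q\epsilon+\mathcal I(\epsilon)\big].\tag{26}$$

Insert the parabolic value $bqn(n-q)$ and let $n\to\infty$. The result is $q(\pi b/4-\epsilon)\le\mathcal I(\epsilon)$ for all $q>0$. Hence $\mathcal I(\epsilon)=\infty$ for every $\epsilon<\pi b/4$.

Bulk exponents correspond to periodic boundary conditions, with $\pi$ replaced by $2\pi$ in Eq. (6). The same argument then applies to every $\epsilon<\pi b/2$.

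**The box-crossing property thus excludes generalized parabolicity with $b>0$, both in the bulk and at the surface for every $m\ge1$.**

## IV. Summary and outlook

We have proved two finite-width bounds, Eqs. (16) and (19), on the Lyapunov spectrum of the critical Chalker-Coddington model. They show that a parabolic surface spectrum must have a coefficient that is small on account of the edge channels and large on account of the bulk conductivity. Given Ohm's law, these requirements conflict for $m>m_0$ in the generalized case and for $m>m_0^2$ in the conventional case.

For these plateau transitions, the violation that Ref. [7] observed numerically at $m=1$ follows analytically and cannot be a finite-size effect. In particular, no theory of the IQH transition can combine Ohm's law, invariance under the exponential map, and parabolic surface spectra at all plateaus.

Several questions remain open.

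- For $m=1$ the conclusion requires either $\sigma_\perp\sigma_\parallel<4/\pi^2$ or, for the generalized spectrum, the box-crossing property. The first condition involves only mean transport in wide samples and can be tested directly.
- Our results do not exclude the conventional bulk parabola advocated in Ref. [10]. They show that extending it to all multi-indices, with $b=1/4$, would force $\mathcal I(\epsilon)=\infty$ for $\epsilon<\pi/8$.
- The proofs use unitarity, random $\mathrm U(1)$ phases and self-duality. An extension to the metal-insulator transition of class AII would need a substitute for self-duality.

## Appendix A: Resolvent of a slab

Let $\|\psi\|=1$ and $\|(1-U_0)\psi\|=\delta\le1$. The flux emitted into the leads is $1-\|U_0\psi\|^2\le2\delta$.

Extend $\psi$ to the outer lanes by these emitted amplitudes, and by zero on the incoming links. All node equations then hold up to an error of total norm $\delta$, and the amplitudes on lane $1$ have norm at most $\sqrt{2\delta}$.

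The turning amplitude is nonzero, so each node expresses its two amplitudes on lane $v+1$ through those on lane $v$, with bounded coefficients. Every link of lane $v+1$ touches exactly one such node. Induction over the lanes gives $1\le C\sqrt\delta$, that is, $\|(1-U_0)^{-1}\|\le C$.

By Jacobi's identity, $Q_0/\det(1-U_0)$ is a minor of $(1-U_0)^{-1}$ of order $w-1$. This gives the upper bound in Eq. (11).

If $Q_0$ vanished, the restriction of $U_0$ to the links off the cut would have an eigenvector with eigenvalue one. Since $U_0$ is a contraction, this would also be an eigenvector of $U_0$ with eigenvalue one, contradicting the resolvent bound.

## Appendix B: Haar averages

Let $\Sigma$ have singular values $s_j$, of which $d$ exceed one. By invariance of the Haar measure, $\det(1-W\Sigma)$ has the same distribution as $\det(1-W\operatorname{diag}(z_js_j))$ with independent uniform phases $z_j$. This expression is affine in each $z_j$.

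Apply Jensen's formula to each variable, keeping the leading coefficient if $s_j>1$ and the constant term otherwise. This gives

$$\langle\ln|\det(1-W\Sigma)|\rangle_W\ge\sum_j\ln^+s_j+\langle\ln|\det W_{d\times d}|\rangle_W .$$

The last term is finite and depends only on the dimensions. This is the estimate used in Sec. II D.

To prove Eq. (7), let $\Lambda_n$ be the product of the $n$ largest eigenvalues of $\rho$. The matrix $1-A^\dagger A$ has eigenvalues $T_i$. Also $\|1-A\|\le2$ and $\|(1-A)^{-1}\|\le2^{N-1}/|\det(1-A)|$. Therefore

$$c\,T_1\cdots T_n\le\Lambda_n\le C\,T_1\cdots T_n\,|\det(1-A)|^{-2n}.$$

Jensen's formula gives $\langle\ln|\det(1-A)|\rangle_V=0$.

Finally, the distribution of $\rho$ is invariant under unitary conjugation, so its eigenvector matrix $V$ can be taken to be Haar distributed. The Cauchy-Binet formula gives $\Lambda_n|\det V_{n\times n}|^2\le P_{(1^n)}\le\Lambda_n$. Averaging the logarithms proves Eq. (7).
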